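\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bs}{\boldsymbol}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\der}{\partial}
\newcommand{\gln}{\mathfrak{gl}_N}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\OW}{\mathcal O_{\W}}
\newcommand{\OC}{\mathcal O_{\CC}}
\newcommand{\BV}{\B_{\V}}
\newcommand{\Vl}{(\V^S)^{sing}_{\bs\la}}
\newcommand{\Hess}{\operatorname{Hess}_{\bs t}\log\Phi}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\Wr}{Wr}

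\begin{document}

\title[Bethe vector averaging maps and a nilpotent twist]
{Bethe vector averaging maps and a nilpotent twist\\ of the $\gln$ Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the $\gln$ Gaudin model on a tensor power of $\C^N$, Mukhin, Tarasov and
Varchenko identified the Bethe algebra with the algebra of functions on the
critical set of the master function. Their construction rests on the
polynomiality of the Bethe vector averaging maps. We give a short algebraic
proof of these results, the same for all $N$.

The proof extends a Bethe vector to an eigenvector of the Gaudin Hamiltonians
twisted by a principal nilpotent element. It gives a formula for the averaging
maps in which no denominators depend on the parameters.
\end{abstract}

\maketitle

\section{Introduction}

Three commutative algebras are attached to the $\gln$ Gaudin model on
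$(\C^N)^{\otimes n}$: the Bethe algebra $\BV$, the algebra $\OW$ of functions on
a Schubert cell, and the algebra $\OC$ of functions on the quotient critical set
of the master function $\Phi(\bs z,\bs t)$. Mukhin, Tarasov and Varchenko
identified the first two in \cite{MTV3} and added the third in \cite{MTV4}.

The master function and the universal weight function $\omega(\bs z,\bs t)$ come
from the integral solutions of the KZ equations \cite{SV}. The values of $\omega$
at critical points of $\Phi$ are the Bethe vectors \cite{Ba,RV}. In \cite{MTV4},
the isomorphism $\OC\to\BV$ is built from the averaging maps
\[
v_F(\bs z)\ =\ \sum_{\bs t}\,
\frac{F(\bs z,\bs t)\,\omega(\bs z,\bs t)}{\Hess(\bs z,\bs t)}\,,
\]
where $F$ is a symmetric polynomial and $\bs t$ runs over the orbits of critical
points. The hard step is \cite[Theorem~7.1]{MTV4}: the map $v_F$ is polynomial.
The proof there lists the divisors along which poles could occur and studies the
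asymptotics of Bethe vectors near them with the help of Newton polygons. That
computation is written out for $N=2,3$.

We prove this theorem for all $N$ without looking at poles. We also deduce the
main results of that paper, \cite[Corollaries~5.4 and~8.6]{MTV4}. The three
statements are contained in Theorems \ref{thm poly}, \ref{thm iota} and
\ref{thm main} below, respectively.

\medskip
The idea is as follows. The Bethe vector $\omega$ is a sum over all ways to
arrange the $m$ variables $\bs t$ in chains. If some variables are allowed to
stay unused, we get a longer sum $\Psi=\omega+\dots+v_+^{\otimes n}$. Two
elementary identities show that
\[
(\Omega+E(\bs z))\,\Psi\ =\ c\,\Psi\,,
\]
where $\Omega$ is the sum of all transpositions of tensor factors, $E(\bs z)$ is
a raising operator linear in $\bs z$, and $c$ is a constant. Solving this
triangular system gives
\[
\bigl((c-\Omega)^{-1}E(\bs z)\bigr)^m\,\omega\ =\ v_+^{\otimes n}\,.
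\]
So a single linear functional, polynomial in $\bs z$, equals $1$ on all Bethe
vectors. This functional is $v_1$. Every other $v_F$ is obtained from $v_1$ by
applying an element of the Bethe algebra.

The background facts that we quote are formula \eqref{char} and Theorems
\ref{thm generic}, \ref{thm kernel}, \ref{thm bethe}. They predate \cite{MTV4}
and serve as background there as well. We use no result of \cite{MTV4}. Nor do we
use the isomorphism $\OW\to\BV$ of \cite{MTV3}, which comes out as a corollary.

\medskip
Several parts of the argument have precedents. Gaudin algebras with a principal
nilpotent twist were studied by Feigin, Frenkel and Rybnikov \cite{FFR}, and
Rybnikov \cite{R} used this twist together with the principal grading to prove
cyclicity for the untwisted model. For $\mathfrak{sl}_2$, a triangular
deformation that changes the Bethe vectors but not the spectrum is treated in
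\cite{CM}. Varchenko \cite{V2} used homogeneity of the master function to write
the unit of the algebra of functions on the critical set as a polynomial section,
for generic arrangements of hyperplanes. The exchanges of variables in
Section~\ref{sec proof} are a variant of the usual Bethe ansatz computation,
cf.~\cite{SV,Ba}.

\medskip
Section \ref{sec alg} defines the algebras $\BV$ and $\OW$. Section
\ref{sec crit} defines $\OC$ and identifies it with $\OW$. Section
\ref{sec weight} describes the Bethe vectors. In Section \ref{sec aver} we state
the key identity, Theorem~\ref{thm key}, and derive the remaining results from
it. The identity is proved in Section~\ref{sec proof}.

\section{Algebras $\BV$ and $\OW$}
\label{sec alg}

\subsection{The space $\Vl$}
Fix a partition $\bs\la=(\la_1,\dots,\la_N)$ of $n$ with at most $N$ parts. Put
\[
d_i=\la_i+N-i\,,\qquad l_a=\la_{a+1}+\dots+\la_N\,,\qquad
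m=l_1+\dots+l_{N-1}=\sum_{i=1}^N(i-1)\la_i\,.
\]
In particular, $l_0=n$ and $l_N=0$.

Let $e_{ij}\in\gln$ be the matrix units and $\alpha_1,\dots,\alpha_{N-1}$ the
simple roots. Let $V=\C^N$ be the vector representation with highest weight
vector $v_+$ and basis $b_p=e_{p+1,1}v_+$, $p=0,\dots,N-1$. The tensor Shapovalov
form $S$ on $V^{\otimes n}$ is the bilinear form in which the vectors
$b_{p_1}\otimes\dots\otimes b_{p_n}$ are orthonormal. We write $g^{(s)}$ for
$g\in\gln$ acting in the $s$-th factor.

Let $M\subset V^{\otimes n}$ be the space of singular vectors of weight $\bs\la$.
It is nonzero. It is defined over $\mathbb R$, so $S$ is nondegenerate on $M$.
The group $S_n$ permutes the tensor factors and the coordinates of
$\bs z=(z_1,\dots,z_n)$. Let $\Vl$ be the space of $S_n$-equivariant polynomial
maps $\C^n\to M$, graded by the degree in $\bs z$.

\subsection{Bethe algebra}
Put $\der=d/du$ and $e_{ij}(u)=\sum_{s=1}^n e_{ij}^{(s)}/(u-z_s)$. Expand the row
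determinant at $u=\infty$:
\[
\rdet\bigl(\delta_{ij}\der-e_{ji}(u)\bigr)_{i,j=1}^N\ =\
\der^N+\sum_{i=1}^N\sum_{j\ge i}B_{ij}(\bs z)\,u^{-j}\der^{N-i}.
\]
Each operator $B_{ij}(\bs z)$ is an $S_n$-equivariant homogeneous polynomial in
$\bs z$ of degree $j-i$. These operators commute with each other and with $\gln$,
see \cite{T,MTV1}. Thus they define endomorphisms $B^{\V}_{ij}$ of $\Vl$. The
{\it Bethe algebra\/} $\BV$ is the unital algebra generated by all $B^{\V}_{ij}$.

\subsection{Cell $\W$}
Let $\W$ be the set of $N$-dimensional subspaces $X\subset\C[u]$ that contain
polynomials of degrees $d_1,\dots,d_N$. Such a subspace has exactly one basis of
the form
\[
f_i\,=\,u^{d_i}+\sum_j f_{ij}\,u^{d_i-j},\qquad i=1,\dots,N,
\]
where $1\le j\le d_i$ and $d_i-j\notin\{d_1,\dots,d_N\}$. The $n$ coefficients
$f_{ij}$ make $\W$ an affine space. We grade $\OW=\C[f_{ij}]$ by $\deg f_{ij}=j$.
The graded characters are
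\begin{equation}
\label{char}
\ch\,\Vl\ =\ q^m\,\frac{\prod_{i<j}(1-q^{d_i-d_j})}
{\prod_{i=1}^N\prod_{k=1}^{d_i}(1-q^k)}\ =\ q^m\ch\,\OW\,.
\end{equation}
The first equality is the classical formula for the graded multiplicity of the
irreducible $S_n$-module $M$ in $\C[\bs z]$, and the second is a count of
generators, see \cite[Sections~2,~3]{MTV3}.

Expand the monic differential operator of order $N$ with kernel $X$ at
$u=\infty$:
\[
\D_X\ =\ \der^N+\sum_{i=1}^N\sum_{j\ge i}B^{\W}_{ij}(X)\,u^{-j}\der^{N-i}.
\]
We have $\D_Xg=\Wr(f_1,\dots,f_N,g)/\Wr(f_1,\dots,f_N)$, where $\Wr$ is the
Wronskian, and the leading coefficient of the denominator is a nonzero constant.
So $B^{\W}_{ij}$ is a homogeneous element of $\OW$ of degree $j-i$.

\begin{lem}[{\cite[Lemma 3.4]{MTV3}}]
\label{lem gen}
The algebra $\OW$ is generated by the functions $B^{\W}_{ij}$.
\end{lem}

\begin{proof}
Let $\chi(k)$ be the coefficient of $u^{k-N}$ in $\D_Xu^k$. It is a monic
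polynomial in $k$ of degree $N$, and its roots are $d_1,\dots,d_N$. The
coefficient of $u^{d_i-j-N}$ in the equation $\D_Xf_i=0$ expresses
$\chi(d_i-j)f_{ij}$ as a polynomial in the coefficients of $\D_X$ and the
$f_{ij'}$ with $j'<j$. Since $\chi(d_i-j)\ne0$, induction on $j$ applies.
\end{proof}

\section{Master function and algebra $\OC$}
\label{sec crit}

\subsection{Critical points}
Take variables $t^{(a)}_i$, where $a=0,\dots,N-1$ and $i=1,\dots,l_a$. We call
$a$ the {\it level\/} of $t^{(a)}_i$ and identify $t^{(0)}_s$ with $z_s$. Write
$\bs t$ for the $m$ variables of positive level, and put $\bs T=(\bs z,\bs t)$.
The master function is
\[
\Phi(\bs T)\ =\ \prod_{a=1}^{N-1}\,\prod_{i<j}\,(t^{(a)}_i-t^{(a)}_j)^2\
\prod_{a=0}^{N-2}\,\prod_{i,j}\,(t^{(a)}_i-t^{(a+1)}_j)^{-1}.
\]
We call $\bs T\in\C^{n+m}$ a {\it critical point\/} (over $\bs z$) if any two
variables of equal or adjacent levels take different values and
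$\der\log\Phi/\der t^{(a)}_i=0$ for all $a>0$ and all $i$. In particular,
$z_1,\dots,z_n$ are distinct. The determinant of the $m\times m$ matrix of second
derivatives of $\log\Phi$ in $\bs t$ is denoted by $\Hess$. A critical point is
nondegenerate if this determinant is nonzero. An {\it orbit\/} always means an
orbit of the group $S_{l_1}\times\dots\times S_{l_{N-1}}$, which permutes the
variables within each positive level.

\begin{thm}[\cite{MV1,MV2}]
\label{thm generic}
For $\bs z$ in a nonempty Zariski open subset of $\C^n$, the critical points over
$\bs z$ are nondegenerate and form exactly $\dim M$ orbits.
\end{thm}

We fix such a subset and call its points {\it generic}.

\subsection{Quotient critical set}
Put $Y_a(u)=\prod_{i=1}^{l_a}(u-t^{(a)}_i)$, so that $Y_N=1$. Let $\bs\Sigma$ be
the collection of the $n+m$ nonleading coefficients of $Y_0,\dots,Y_{N-1}$. Then
$\C[\bs\Sigma]$ is the algebra of polynomials in $\bs T$ that are symmetric
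within each level. The {\it quotient critical set\/} $\CC$ is the Zariski closure
of the image of the set of all critical points in the affine space
$\C^{n+m}_{\bs\Sigma}$. Its algebra of regular functions $\OC$ is graded by the
degree in $\bs T$, since the set of critical points is stable under dilations.

Define homogeneous polynomials $B^{\T}_{ij}\in\C[\bs\Sigma]$ of degree $j-i$ by
\[
\D_{\bs T}=\Bigl(\der-\frac{Y_0'}{Y_0}+\frac{Y_1'}{Y_1}\Bigr)\cdots
\Bigl(\der-\frac{Y_{N-1}'}{Y_{N-1}}+\frac{Y_N'}{Y_N}\Bigr)
=\der^N+\sum_{i=1}^N\sum_{j\ge i}B^{\T}_{ij}(\bs T)\,u^{-j}\der^{N-i}.
\]

\begin{thm}[{\cite[Section 5]{MV1}, see also \cite[Theorem 2.1]{MTV2}}]
\label{thm kernel}
At a critical point $\bs T$, the kernel $X_{\bs T}$ of $\D_{\bs T}$ belongs to
$\W$. For its basis $f_1,\dots,f_N$ and $a=0,\dots,N-1$, the polynomial $Y_a$ is
the monic multiple of\/ $\Wr(f_{a+1},\dots,f_N)$.
\end{thm}

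\subsection{Isomorphism of $\OW$ and $\OC$}
The maps $\theta$ and $\iota$ in the next proof are those of
\cite[Section~5]{MTV4}.

\begin{thm}
\label{thm iota}
The assignment $B^{\W}_{ij}\mapsto B^{\T}_{ij}|_{\CC}$ defines an isomorphism of
graded algebras $\iota^*:\OW\to\OC$. An element of $\OC$ that vanishes at all
critical points over generic $\bs z$ is zero.
\end{thm}

\begin{proof}
For $X\in\W$, the polynomial $\Wr(f_{a+1},\dots,f_N)$ has degree $l_a$, and its
leading coefficient does not depend on $X$. So the monic multiples of these
Wronskians define a polynomial map $\theta:\W\to\C^{n+m}_{\bs\Sigma}$.

Using Lemma \ref{lem gen}, write each coordinate on $\W$ as a polynomial in the
$B^{\W}_{ij}$, and substitute $B^{\T}_{ij}$ for $B^{\W}_{ij}$. This defines a
regular map $\iota:\CC\to\W$. By Theorem \ref{thm kernel}, it sends the image of
a critical point $\bs T$ to $X_{\bs T}$, and the equalities
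$\iota^*B^{\W}_{ij}=B^{\T}_{ij}$ and $\theta\iota=\mathrm{id}$ hold at all
critical points. Hence they hold on $\CC$. The first shows that $\iota^*$ is
graded, and the second that it is surjective.

Let $I$ be the ideal of all $g\in\OW$ such that $\iota^*g$ vanishes at the
critical points over generic $\bs z$. Since $\iota^*$ is surjective, $\OW/I$
contains the $n$ elementary symmetric functions of $\bs z$. They are
algebraically independent there, because every generic $\bs z$ has a critical
point over it. But $\OW$ is a polynomial algebra in $n$ variables, so $I=0$. This
proves both the injectivity of $\iota^*$ and the last claim.
\end{proof}

\section{Weight function and Bethe vectors}
\label{sec weight}

A {\it chain of length\/} $p\ge0$ is a sequence $(x_0,\dots,x_p)$ of variables in
which $x_a$ has level $a$. A {\it configuration\/} is a collection
$\ga=(\ga_1,\dots,\ga_n)$ of pairwise disjoint chains such that $\ga_s$ starts
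with $z_s$. A variable that lies in none of the chains is {\it free}. Free
variables have positive level. If the chains have lengths $p_1,\dots,p_n$, put
\[
b_\ga\,=\,b_{p_1}\otimes\dots\otimes b_{p_n}\,,\qquad
\omega_\ga\,=\prod_{(x_0,\dots,x_p)\in\ga}\ \prod_{a=1}^p\,\frac1{x_a-x_{a-1}}\,.
\]
In this notation the universal weight function of \cite{SV},
\cite[Section~6]{MTV4} is
\[
\omega(\bs T)\ =\sum_{\ga\ \text{without free variables}}\omega_\ga\,b_\ga\,.
\]
It is constant on orbits. Its value at a critical point is a {\it Bethe vector}.

\begin{thm}
\label{thm bethe}
Let $\bs z$ be generic, and let $\bs T,\bs T'$ be critical points over $\bs z$.
Then
\begin{enumerate}
\item[(i)] $\omega(\bs T)\in M$ and
$B_{ij}(\bs z)\,\omega(\bs T)=B^{\T}_{ij}(\bs T)\,\omega(\bs T)$ for all $i,j$;
\item[(ii)] $S(\omega(\bs T),\omega(\bs T))=\Hess(\bs T)$;
\item[(iii)] $S(\omega(\bs T),\omega(\bs T'))=0$ if $\bs T$ and $\bs T'$ are in
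different orbits.
\end{enumerate}
\end{thm}

For (i) see \cite{RV} and \cite[Theorem 9.2]{MTV1}, for (ii) see \cite{MV2}, and
for (iii) see \cite{V1}. Part (iii) also follows from (i): the operators
$B_{ij}(\bs z)$ are symmetric for $S$ by \cite{MTV1}, and their eigenvalues
separate the orbits by Theorem \ref{thm kernel}.

\section{Averaging maps and Bethe algebra}
\label{sec aver}

\subsection{Polynomiality}
For $F\in\C[\bs\Sigma]$ and generic $\bs z$, the {\it Bethe vector averaging
map\/} of \cite{MTV4} is given by
\begin{equation}
\label{vF}
v_F(\bs z)\ =\ \sum_{\bs T}\,\frac{F(\bs T)\,\omega(\bs T)}{\Hess(\bs T)}\,,
\end{equation}
where one critical point $\bs T$ is taken from each orbit over $\bs z$. By
Theorems \ref{thm generic} and \ref{thm bethe}, the Bethe vectors in this sum
form an orthogonal basis of $M$, and $v_F(\bs z)$ is the only vector of $M$ such
that
\begin{equation}
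\label{dual}
S(v_F(\bs z),\omega(\bs T))\,=\,F(\bs T)
\qquad\text{for all critical points $\bs T$ over $\bs z$}.
\end{equation}
Applying Theorem \ref{thm bethe}(i) to each term of \eqref{vF}, we also get
\begin{equation}
\label{mult}
B_{ij}(\bs z)\,v_F(\bs z)\ =\ v_{B^{\T}_{ij}F}(\bs z)\,.
\end{equation}

\begin{thm}
\label{thm key}
There is a homogeneous element $w\in\Vl$ of degree $m$ such that
$S(w(\bs z),\omega(\bs z,\bs t))=1$ at every critical point $(\bs z,\bs t)$.
\end{thm}

The proof is given in Section \ref{sec proof}, where $w$ is defined by formula
\eqref{w}.

\begin{thm}
\label{thm poly}
For every $F\in\C[\bs\Sigma]$, the map $v_F$ is polynomial and belongs to $\Vl$.
If $F$ is homogeneous, then $v_F$ is homogeneous of degree $\deg F+m$.
\end{thm}

\begin{proof}
Theorem \ref{thm key} and \eqref{dual} give $v_1=w$. By Theorem \ref{thm iota},
$F$ agrees on $\CC$ with a polynomial $K(B^{\T}_{ij})$ in the elements
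$B^{\T}_{ij}$. Then $v_F=K(B^{\V}_{ij})\,w$ by \eqref{mult}. If $F$ is
homogeneous, we may choose $K$ to be homogeneous of the same degree, with
$\deg B^{\T}_{ij}=j-i$.
\end{proof}

\subsection{Isomorphism of $\OC$ and $\BV$}
From this point the deduction goes as in \cite[Section~8]{MTV4}.

\begin{thm}
\label{thm main}
The map $\mu:\OC\to\Vl$, $F\mapsto v_F$, is an isomorphism of graded vector
spaces of degree $m$, and its inverse is $v\mapsto S(v,\omega)$. The assignment
$B^{\T}_{ij}|_{\CC}\mapsto B^{\V}_{ij}$ defines an isomorphism of graded algebras
$\nu:\OC\to\BV$, and
\[
\mu(FG)\,=\,\nu(F)\,\mu(G)\qquad\text{for all }F,G\in\OC\,.
\]
\end{thm}

\begin{proof}
The sum \eqref{vF} depends only on $F|_{\CC}$. So $\mu$ is well defined and has
degree $m$ by Theorem~\ref{thm poly}. It is injective by \eqref{dual} and the
last claim of Theorem \ref{thm iota}. Hence it is bijective by \eqref{char}, and
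\eqref{dual} gives its inverse.

Let $\nu(F)$ be the operator $\mu(G)\mapsto\mu(FG)$. Then $\nu$ is an injective
graded algebra homomorphism from $\OC$ to the endomorphisms of $\Vl$. By
\eqref{mult}, it sends the generators $B^{\T}_{ij}|_{\CC}$ of $\OC$ to the
generators $B^{\V}_{ij}$ of $\BV$. So its image is $\BV$.
\end{proof}

\begin{cor}
The maps $\zeta=\nu\iota^*:\OW\to\BV$ and $\eta=\mu\iota^*:\OW\to\Vl$ are
isomorphisms. They satisfy $\zeta(B^{\W}_{ij})=B^{\V}_{ij}$ and
$\eta(g)=\zeta(g)\,v_1$ for $g\in\OW$.
\qed
\end{cor}

These are the isomorphisms of \cite{MTV3}. Their factorization through $\OC$ is
\cite[Corollary~8.7]{MTV4}.

\section{Proof of Theorem \ref{thm key}}
\label{sec proof}

\subsection{An eigenvector of the twisted Hamiltonians}
Fix a critical point. For two different variables $x,y$ of equal or adjacent
levels, put
\[
[x,y]\,=\,\frac{\kappa_{xy}}{x-y}\,,\qquad
\kappa_{xy}\,=\begin{cases}
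\phantom{-}1 & \text{if both levels are zero},\\
\phantom{-}2 & \text{if the levels are equal and positive},\\
-1 & \text{if the levels are adjacent}.
\end{cases}
\]
For all other pairs put $[x,y]=\kappa_{xy}=0$. Then $[x,y]=-[y,x]$, and the
critical point equations read
\begin{equation}
\label{BAE}
\sum_y\,[x,y]\,=\,0\qquad\text{for every $x$ of positive level}.
\end{equation}
Put $h_s=\sum_y[z_s,y]$. Let $P_{rs}$ be the transposition of the $r$-th and
$s$-th tensor factors. Let $E=e_{12}+\dots+e_{N-1,N}$, so that $Eb_0=0$ and
$Eb_{p+1}=b_p$. Consider the sum over {\it all\/} configurations,
\[
\Psi\ =\ \sum_\ga\,\omega_\ga\,b_\ga\,.
\]

\begin{lem}
\label{lem twist}
For $s=1,\dots,n$, we have
\[
\Bigl(E^{(s)}+\sum_{r\ne s}\frac{P_{rs}}{z_s-z_r}\Bigr)\Psi\ =\ h_s\Psi\,.
\]
\end{lem}

\begin{proof}
Extend the bracket additively to sets of variables. Given a configuration $\ga$,
add to $h_s$ the left-hand sides of \eqref{BAE} for all $x\in\ga_s$ of positive
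level. The brackets within $\ga_s$ cancel, and we obtain
\[
h_s\ =\ \sum_{y\ \mathrm{free}}[\ga_s,y]\ +\ \sum_{r\ne s}\,[\ga_s,\ga_r]\,.
\]
Multiply this by $\omega_\ga b_\ga$ and sum over $\ga$. It remains to check that
\begin{align}
\label{free}
\sum_\ga\sum_{y\ \mathrm{free}}[\ga_s,y]\,\omega_\ga b_\ga\ &=\ E^{(s)}\Psi\,,\\
\label{two}
\sum_\ga\,[\ga_s,\ga_r]\,\omega_\ga b_\ga\ &=\ \frac{P_{rs}\Psi}{z_s-z_r}\,.
\end{align}
All denominators below are products of differences of variables of equal or
adjacent levels, so they do not vanish.

\medskip\noindent
{\it Proof of \eqref{free}.}
Let $\ga_s=(x_0,\dots,x_p)$, and let $y$ be a free variable of level $a$. If
$a>p+1$, then $[\ga_s,y]=0$.

If $a=p+1$, then $[\ga_s,y]=1/(y-x_p)$. The corresponding term equals
$\omega_{\ga'}E^{(s)}b_{\ga'}$, where $\ga'$ is obtained by appending $y$ to
$\ga_s$. Every configuration whose $s$-th chain has positive length arises once
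in this way. So these terms add up to $E^{(s)}\Psi$.

If $a\le p$, put $Q(u)=(u-x_{a-1})(u-x_{a+1})$, dropping the second factor when
$a=p$. Then $\omega_\ga=C/Q(x_a)$, where $C$ involves neither $x_a$ nor $y$, and
\[
[\ga_s,y]\,\omega_\ga\ =\
\Bigl(\frac2{x_a-y}+\frac{Q'(y)}{Q(y)}\Bigr)\frac{C}{Q(x_a)}\ =\
C\;\frac{2Q(y)+(x_a-y)\,Q'(y)}{(x_a-y)\,Q(x_a)\,Q(y)}\,.
\]
The numerator is symmetric in $x_a,y$, because it is linear in $Q$ and equals
$2$, $x_a+y$, $2x_ay$ for $Q=1,u,u^2$. Hence the involution which puts $y$ in the
place of $x_a$ and makes $x_a$ free changes the sign of the term. These terms
cancel.

\medskip\noindent
{\it Proof of \eqref{two}.}
Let $\ga_s=(x_0,\dots,x_p)$, $\ga_r=(y_0,\dots,y_{p'})$ and $k=\min(p,p')$. For
$0\le a\le k$, let $\tau_a\ga$ be the configuration in which these two chains
have exchanged their variables of levels greater than $a$. The map $\tau_a$ is an
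involution on the set of configurations with a given $k$, and
$b_{\tau_a\ga}=P_{rs}b_\ga$.

Put $\rho_a=1/(x_a-y_a)$ for $a\le k$, and $\rho_{k+1}=0$. For $0\le a\le k$ we
have
\begin{equation}
\label{four}
\rho_a+\rho_{a+1}-\frac1{x_{a+1}-y_a}-\frac1{x_a-y_{a+1}}\ =\
(\rho_a+\rho_{a+1})\cdot\frac{x_{a+1}-x_a}{x_{a+1}-y_a}\cdot
\frac{y_{a+1}-y_a}{y_{a+1}-x_a}\,,
\end{equation}
where for $a=k$ every fraction containing a nonexistent variable is omitted.
Indeed, for $a<k$ let $A,A',D,D'$ be the four denominators on the left. Then
$A+A'=D+D'$ and $AA'-DD'=(x_{a+1}-x_a)(y_{a+1}-y_a)$, so both sides equal
$(1/A+1/A')\bigl(1-AA'/(DD')\bigr)$. The case $a=k$ follows by sending the
nonexistent variables to infinity one at a time.

The left-hand sides of \eqref{four} for $a=0,\dots,k$ add up to $[\ga_s,\ga_r]$.
The right-hand side is $(\rho_a+\rho_{a+1})\,\omega_{\tau_a\ga}/\omega_\ga$. The
substitution $\ga\mapsto\tau_a\ga$ preserves $\rho_a$ and changes the sign of
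$\rho_{a+1}$. Therefore,
\[
\sum_\ga\,[\ga_s,\ga_r]\,\omega_\ga b_\ga\,=\,
\sum_\ga\sum_{a=0}^k(\rho_a+\rho_{a+1})\,\omega_{\tau_a\ga}\,b_\ga\,=\,
\sum_\ga\sum_{a=0}^k(\rho_a-\rho_{a+1})\,\omega_\ga\,P_{rs}b_\ga\,.
\]
The sum of the differences $\rho_a-\rho_{a+1}$ is $\rho_0=1/(z_s-z_r)$, which
gives \eqref{two}.
\end{proof}

\subsection{Construction of $w$}
Put
\[
\Omega=\sum_{r<s}P_{rs}\,,\qquad E(\bs z)=\sum_{s=1}^n z_sE^{(s)},\qquad
c(\bs\xi)=\frac12\sum_{i=1}^N\xi_i(\xi_i-2i+1)\,.
\]
By the standard formula for the Casimir operator, $\Omega$ acts by the scalar
$c(\bs\xi)$ on every irreducible $\gln$-submodule of $V^{\otimes n}$ of highest
weight $\bs\xi$. By \eqref{BAE},
\[
\sum_s z_sh_s\,=\,\sum_{x,y}x\,[x,y]\,=\,\frac12\sum_{x,y}\kappa_{xy}\,=\,
\binom n2+\sum_{a=1}^{N-1}l_a(l_a-1-l_{a-1})\,=\,c(\bs\la)\,,
\]
where the last step is the substitution $\la_i=l_{i-1}-l_i$. Multiplying the
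equation of Lemma~\ref{lem twist} by $z_s$ and summing over $s$, we obtain
\begin{equation}
\label{euler}
(c(\bs\la)-\Omega)\,\Psi\ =\ E(\bs z)\,\Psi\,.
\end{equation}

Let $U_k\subset V^{\otimes n}$ be the sum of the weight subspaces of weights
$\bs\la+\sum_ar_a\alpha_a$, where the $r_a$ are nonnegative integers with sum
$k$. The operator $\Omega$ preserves $U_k$, and $E(\bs z)$ maps $U_{k-1}$ to
$U_k$. If $\ga$ has $r_a$ free variables of level $a$, then $b_\ga$ has weight
$\bs\la+\sum_ar_a\alpha_a$. Thus $\Psi=\Psi_0+\dots+\Psi_m$ with $\Psi_k\in U_k$,
where $\Psi_0=\omega(\bs T)$ and $\Psi_m=v_+^{\otimes n}$. Equation \eqref{euler}
gives
\begin{equation}
\label{rec}
(c(\bs\la)-\Omega)\,\Psi_k\ =\ E(\bs z)\,\Psi_{k-1}\,,\qquad k=1,\dots,m\,.
\end{equation}

For $k>0$, every eigenvalue of $\Omega$ on $U_k$ equals $c(\bs\xi)$ for a
partition $\bs\xi=\bs\la+\sum_ar_a\alpha_a$, where the $r_a$ are nonnegative and
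not all zero. For such $\bs\xi$,
\[
c(\bs\xi)-c(\bs\la)\ =\
\frac12\sum_{a=1}^{N-1}r_a\,(\xi_a-\xi_{a+1}+\la_a-\la_{a+1}+2)\ >\ 0\,.
\]
Hence $c(\bs\la)-\Omega$ has an inverse $R$ on $U_1\oplus\dots\oplus U_m$. The
operator $R$ does not depend on $\bs z$ or $\bs t$, and \eqref{rec} gives
\begin{equation}
\label{top}
(R\,E(\bs z))^m\,\omega(\bs T)\ =\ v_+^{\otimes n}\,.
\end{equation}

Since $S$ is nondegenerate on $M$, for every $\bs z\in\C^n$ there is a unique
$w(\bs z)\in M$ such that
\begin{equation}
\label{w}
S(w(\bs z),v)\ =\ S\bigl(v_+^{\otimes n},\,(R\,E(\bs z))^m\,v\bigr)
\qquad\text{for all }v\in M\,.
\end{equation}
The map $w$ is a homogeneous polynomial of degree $m$, because $E(\bs z)$ is
linear in $\bs z$. It is $S_n$-equivariant, because $E(\bs z)$ is equivariant and
$S$, $R$, $v_+^{\otimes n}$ are invariant. By \eqref{top}, we have
$S(w(\bs z),\omega(\bs T))=1$ at every critical point. This completes the proof
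of Theorem \ref{thm key}.
\qed

\begin{example}
Let $\bs\la=(n-1,1)$. Then $m=1$, the critical point equation is
$\sum_s1/(t-z_s)=0$, and $R=-1/n$. Formula \eqref{top} is the identity
$\sum_sz_s/(t-z_s)=-n$, and
\[
v_1(\bs z)\ =\ -\frac1n\sum_{s=1}^n\Bigl(z_s-\frac{z_1+\dots+z_n}n\Bigr)\,
e_{21}^{(s)}v_+^{\otimes n}\,.
\]
\end{example}

\end{document}
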